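\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bk}{\mathbf k}
\newcommand{\cK}{\mathcal K}
\newcommand{\Baw}{\mathcal B^{away}}
\newcommand{\Bne}{\mathcal B^{near}}

\begin{document}

\title[The strong spherical maximal function]{An elementary proof of the strong\\ spherical maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25}
\keywords{spherical maximal function, multi-parameter averages, bilinear estimate}

\begin{abstract}
We give a short proof that the strong spherical maximal operator is bounded on $L^p(\R^d)$ for $d\ge3$ and $p>(d+1)/(d-1)$. Neither decoupling nor local smoothing is used in any dimension.
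\end{abstract}

\maketitle

\section{Introduction}

Maximal averages over hypersurfaces are governed by curvature, and the model case is the sphere. Let $\sigma$ be the rotation invariant probability measure on $\mathbb S^{d-1}$. By the theorems of Stein \cite{S2} and Bourgain \cite{B}, the maximal operator formed with the isotropic dilates of $\sigma$ is bounded on $L^p$ precisely for $p>d/(d-1)$. If the coordinates are dilated independently, spheres become axis-parallel ellipsoids, and one obtains the \emph{strong spherical maximal function}
\[
\mathcal Mf(x)=\sup_{\ft\in\R^d}|f*\sigma_\ft(x)|,\qquad
f*\sigma_\ft(x)=\int f(x_1-t_1y_1,\dots,x_d-t_dy_d)\,d\sigma(y).
\]

For $d\ge3$, J.~Lee, S.~Lee, and S.~Oh \cite{LLO} proved that $\mathcal M$ is bounded on $L^p$ when $p>2(d+1)/(d-1)$. They used multi-parameter local smoothing estimates, derived from the decoupling theorems of \cite{BD,BHS,GOZZ}. Hickman and Zahl \cite{HZ} reached $p>2$ by adding a geometric $L^2$ estimate, and showed that $p>(d+1)/(d-1)$ is necessary. Sufficiency of this condition for $d\ge4$ was proved independently by Chen \cite{C} and by J.~B.~Lee, S.~Lee, and J.~Oh \cite{LLO2}. These two papers rest on an $L^2$ bound $\lambda^{-(d-3)/4}$ at frequency $\lambda$, which gives no decay when $d=3$. That dimension is not treated in \cite{C}, and each of \cite{LLO,HZ,LLO2} relies there on multi-parameter local smoothing.

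This note gives an elementary proof for all $d\ge3$. It yields the theorem of \cite{LLO} and, at no extra cost, the sharp range.

\begin{thm}\label{main}
Let $d\ge3$ and $p>(d+1)/(d-1)$. Then $\|\mathcal Mf\|_{p}\le C\|f\|_{p}$ with $C=C(d,p)$. In particular, this holds for $p>2(d+1)/(d-1)$.
\end{thm}

The statement is known, and what is new is the source of decay in dimension three. It is enough to gain some power of $\lambda$ on a single $L^p$, however large $p$ is. We square the average, which gives an integral over pairs of points $y,z$ of one ellipsoid. The pairs for which some $|y_i-z_i|$ is small have small measure, so they are harmless for large $p$. The remaining pairs are handled by $TT^*$ and the following fact: \emph{if two axis-parallel ellipsoids are tangent at two points that differ in every coordinate, then they have the same center}. We write this fact as a polynomial identity (Lemma \ref{identity}) and use the identity to integrate by parts. The only outside tools in the paper are the Hardy--Littlewood maximal theorem, Plancherel's theorem, interpolation, Schur's test, and van der Corput's lemma.

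The rest of the argument is closest to Chen's. The decomposition of $\sigma$, Proposition \ref{L2}, and the case $p=2$ of Lemma \ref{global}, including the use of marginals, are in \cite{C}. We include shorter proofs, which need no coordinate patches and treat the dilations one variable at a time. The $TT^*$ argument for quadratic phases goes back to Carleson \cite{Ca}; see \cite{SS} for a product version. Squaring an operator and splitting according to separation is a familiar device in restriction theory \cite{CS,TVV}, and multilinear estimates were applied to maximal averages in \cite{KLO}. Tangencies of ellipsoids are also central to \cite{HZ}, where the issue is the order of contact at a single point.

\subsection*{Notation}
We set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$. The letter $\lambda$ ranges over $2,4,8,\dots$. Constants implicit in $\lesssim$ depend only on $d$, the exponents, and fixed cutoff functions. We write $M_i$ for the Hardy--Littlewood maximal operator in the variable $x_i$ and put $M=M_1\cdots M_d$. This operator is bounded on $L^p$ for $p>1$ and controls averages over centered axis-parallel boxes.

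\section{Preliminaries and reduction}

For a family $\cK$ of kernels, let $N_p(\cK)$ be the best constant in
\[
\Big\|\sup_{K\in\cK}|K*f|\Big\|_p\le N_p(\cK)\|f\|_p .
\]
Our kernels depend continuously on their parameters, so all suprema may be taken over countable sets. Thus $N_p(\cK)$ is the supremum of the norms of the linear operators obtained by choosing $K\in\cK$ measurably in $x$. In particular, the Riesz--Thorin theorem applies to $N_p(\cK)$.

\subsection{Local maximal estimates}
Fix an even $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$, and let $\chi(y)=\eta(y_1)\cdots\eta(y_d)$. Define real Schwartz functions $\varphi,\psi$ by $\widehat\varphi=\eta$ and $\widehat\psi=\eta-\eta(2\,\cdot)$. Then $\int\varphi=1$, the function $\widehat\psi$ is supported in $\{1/2\le|\tau|\le2\}$, and
\begin{equation}\label{telescope}
2^n\varphi(2^ns)=\varphi(s)+\sum_{\lambda\le2^n}\lambda\psi(\lambda s).
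\end{equation}
For $a\in[1,4]^d$ we set
\[
Q_a(y)=\sum_{i=1}^da_iy_i^2-1,\qquad K_{\lambda,a}(y)=\lambda\psi(\lambda Q_a(y))\chi(y),
\]
and we let $\cK_\lambda=\{K_{\lambda,a}:a\in[1,4]^d\}$. Clearly $|K_{\lambda,a}|\lesssim\lambda$ and $|\nabla K_{\lambda,a}|\lesssim\lambda^2$. Polar coordinates in any two variables give $\iint|K_{\lambda,a}|\,dy_jdy_l\le\pi\|\psi\|_1$. Since $d\ge3$, both variables can be chosen different from a given $y_i$. Hence, for every interval $J$,
\begin{equation}\label{slab}
\int_{\{y_i\in J\}}|K_{\lambda,a}(y)|\,dy\lesssim|J|,\qquad \|K_{\lambda,a}\|_1\lesssim1 .
\end{equation}

Theorem \ref{main} will be deduced from the next two propositions.

\begin{prop}\label{L2}
Let $d\ge3$. Then $N_2(\cK_\lambda)\lesssim\lambda^{-(d-3)/4}$.
\end{prop}

\begin{prop}\label{gain}
Let $d=3$. There are $p_0\in(2,\infty)$ and $\delta\in(0,1)$ such that $N_{p_0}(\cK_\lambda)\lesssim\lambda^{-\delta}$.
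\end{prop}

\subsection{A bilinear estimate}
Let $d=3$. Fix a measurable map $a:\R^3\to[1,4]^3$ and write $K_x(y)=K_{\lambda,a(x)}(x-y)$. For $0<r\le1$, let
\[
w(u)=\prod_{i=1}^3\big(1-\eta(u_i/r)\big).
\]
This function vanishes if $\min_i|u_i|\le r$ and equals $1$ if $\min_i|u_i|\ge2r$. For a function $F$ on $\R^3\times\R^3$, set
\[
\Baw F(x)=\iint K_x(y)K_x(z)\,w(y-z)F(y,z)\,dydz,
\]
and define $\Bne$ in the same way with $1-w$ in place of $w$.

\begin{prop}\label{bilinear}
Uniformly in the map $a$, we have
\[
\|\Baw F\|_{L^2(\R^3)}\lesssim\lambda^{-1/2}r^{-6}\|F\|_{L^2(\R^6)} .
\]
\end{prop}

Propositions \ref{L2} and \ref{bilinear} are proved in Section \ref{sec:L2}.

\subsection{Proof of Proposition \ref{gain}}
It suffices to bound $Tf(x)=\int K_x(y)f(y)dy$ uniformly in the map $a$. Put $F(y,z)=f(y)f(z)\mathbf 1_{[-4,4]^3}(y-z)$. The support of $K_x$ and the Cauchy--Schwarz inequality give, respectively,
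\[
(Tf)^2=\Baw F+\Bne F,\qquad \|F\|_q\lesssim\|f\|_{2q}^2 .
\]
By \eqref{slab}, the $L^\infty\to L^\infty$ norm of $\Baw$ is $O(1)$. That of $\Bne$ is $O(r)$, since for fixed $y$ the variable $z$ is confined to the three slabs $|z_i-y_i|\le2r$. The $L^1\to L^1$ norm of $\Bne$ is $O(\lambda^2)$, since its kernel is $O(\lambda^2)$ and vanishes unless $x-y\in[-2,2]^3$. Interpolating, and using Proposition \ref{bilinear}, we get for $2\le q<\infty$
\[
\|\Baw F\|_q^q\lesssim\lambda^{-1}r^{-12}\|F\|_q^q,\qquad
\|\Bne F\|_q^q\lesssim\lambda^2r^{q-1}\|F\|_q^q .
\]
With $r=\lambda^{-1/13}$ and $q=28$, both coefficients equal $\lambda^{-1/13}$. Therefore $\|Tf\|_{56}^{56}\lesssim\lambda^{-1/13}\|f\|_{56}^{56}$. \qed

\section{Proof of Theorem \ref{main}}

For $\bk\in\Z^d$ and a kernel $K$, let
\[
K^\bk(y)=2^{-k_1-\dots-k_d}K(2^{-k_1}y_1,\dots,2^{-k_d}y_d),
\]
and let $\cK^*=\{K^\bk:K\in\cK,\ \bk\in\Z^d\}$. The following lemma, proved at the end of this section, shows that passing from $\cK$ to $\cK^*$ costs only logarithms.

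\begin{lem}\label{global}
Let $2\le p<\infty$, $R\ge4$, and $A\ge1/R$. Let $\cK$ be a family of $C^1$ functions supported in $[-2,2]^d$ with $|K|+|\nabla K|\le R$. If $N_p(\cK)\le A$, then $N_p(\cK^*)\lesssim A(\log R)^d$.
\end{lem}

To prove the theorem we may assume $p<\infty$ and $f\in C_c(\R^d)$. The general case then follows by monotone convergence, on majorizing $|f|$ by a lower semicontinuous function. By symmetry and continuity we may also restrict to $\ft\in(0,\infty)^d$.

Write $t_i=2^{k_i}a_i^{-1/2}$ with $\bk\in\Z^d$ and $a\in[1,4]^d$, and note that $\chi=1$ on $\{Q_a=0\}$. In the coordinates $y_i=a_i^{-1/2}(1+s)^{1/2}\omega_i$, $\omega\in\mathbb S^{d-1}$, we have $Q_a(y)=s$. As $2^n\varphi(2^ns)$ is an approximate identity,
\[
\lim_{n\to\infty}\big(2^n\varphi(2^nQ_a)\chi\big)^\bk*f(x)=\frac{|\mathbb S^{d-1}|}{2\sqrt{a_1\cdots a_d}}\,f*\sigma_\ft(x).
\]
Together with \eqref{telescope}, this gives
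\[
\mathcal Mf\lesssim Mf+\sum_\lambda\sup_{K\in\cK_\lambda^*}|K*f| .
\]
It therefore suffices to find, for each $(d+1)/(d-1)<p<\infty$, an $\epsilon>0$ such that
\begin{equation}\label{goal}
N_p(\cK_\lambda^*)\lesssim\lambda^{-\epsilon}.
\end{equation}

From \eqref{slab} and the pointwise bound $|K_{\lambda,a}^\bk*f|\lesssim\lambda Mf$ we have
\begin{equation}\label{trivial}
N_\infty(\cK_\lambda^*)\lesssim1,\qquad N_q(\cK_\lambda^*)\lesssim\lambda\quad(q>1).
\end{equation}
Proposition \ref{L2} and Lemma \ref{global}, with $R=C\lambda^d$, give
\begin{equation}\label{globalL2}
N_2(\cK_\lambda^*)\lesssim\lambda^{-(d-3)/4}(\log\lambda)^d .
\end{equation}

Let $d=3$. In the same way, Proposition \ref{gain} gives $N_{p_0}(\cK_\lambda^*)\lesssim\lambda^{-\delta}(\log\lambda)^3$. We interpolate this with \eqref{globalL2} if $2<p<p_0$, and with the $L^\infty$ bound if $p>p_0$. This proves \eqref{goal}.

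Let $d\ge4$. For $p\ge2$, \eqref{goal} follows from \eqref{globalL2} and the $L^\infty$ bound. For $p<2$, we interpolate \eqref{globalL2} with the $L^q$ bound in \eqref{trivial}. As $q\to1$, the resulting exponent of $\lambda$ tends to
\[
\Big(\frac2p-1\Big)-\frac{d-3}4\Big(2-\frac2p\Big)=\frac{d+1}{2p}-\frac{d-1}2<0 .
\]
So \eqref{goal} holds in this case too. \qed

\begin{proof}[Proof of Lemma \ref{global}]
We introduce the dilations one variable at a time. Let $\cK^{(i)}$ consist of those $K^\bk$, $K\in\cK$, with $k_l=0$ for all $l>i$. Thus $\cK^{(0)}=\cK$ and $\cK^{(d)}=\cK^*$. It is enough to show that, for $B\ge1/R$,
\[
N_p(\cK^{(i-1)})\le B\quad\Longrightarrow\quad N_p(\cK^{(i)})\lesssim B\log R .
\]
Write $y=(y_i,y')$, and abbreviate $K^{ke_i}$ to $K^k$ for $k\in\Z$. Each $K\in\cK^{(i-1)}$ is supported in $\{|y_i|\le2\}$ and satisfies
\begin{equation}\label{box}
|K(y)|+|\partial_iK(y)|\lesssim R\,W(y'),
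\end{equation}
where $W=W_K$ is the $L^1$-normalized indicator of a centered axis-parallel box.

We first remove the mean in $y_i$. Set
\[
\bar K(y')=\int K(y)\,dy_i,\qquad G(y)=\frac{\eta(y_i)}{\int\eta}\,\bar K(y'),\qquad H=K-G .
\]
For a function $g$ on $\R^{d-1}$ and $|x_i|\le1$, we have $\bar K*g(x')=K*(\mathbf 1_{[-3,3]}\otimes g)(x)$. Hence $N_p(\{\bar K\})\le3B$ on $\R^{d-1}$, where the braces indicate that $K$ runs over $\cK^{(i-1)}$. Writing $*'$ for convolution in $x'$, we have
\[
|G^k*f|\lesssim M_i\Big(\sup_K|\bar K*'f|\Big).
\]
So the kernels $G^k$, $k\in\Z$, together contribute $O(B)$. In particular $N_p(\{H\})\lesssim B$.

It remains to treat the kernels $H^k$. Each $H$ is supported in $\{|y_i|\le2\}$, satisfies \eqref{box}, and has $\int H\,dy_i=0$. For $j\in\Z$, let $P_j$ be convolution with $2^j\psi(2^j\cdot)$ in the $i$-th variable. Using $\int\psi=0$ when $j\ge0$ and $\int H\,dy_i=0$ when $j<0$, we obtain from the mean value theorem and the decay of $\psi$ that
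\[
|P_jH(y)|\lesssim R2^{-|j|}\frac{\rho}{(1+\rho|y_i|)^{2}}\,W(y'),\qquad\rho=\min(1,2^j).
\]
Thus $H=\sum_jP_jH$ in $L^1$, and $|(P_jH)*f|\lesssim R2^{-|j|}Mf$. Since also $(P_jH)*f=H*P_jf$ and $R\le BR^2$, it follows that
\[
N_p(\{P_jH\})\lesssim B_j:=B\min(1,R^22^{-|j|}).
\]
By scaling, the same bound holds for $\{(P_jH)^k\}$ with $k$ fixed.

Let $\tilde P_l=P_{l-1}+P_l+P_{l+1}$. Then $(P_jH)^k*f=(P_jH)^k*\tilde P_{j-k}f$, and interpolation between $p=2$ and $p=\infty$ gives $\sum_l\|\tilde P_lf\|_p^p\lesssim\|f\|_p^p$. Replacing the supremum in $k$ by an $\ell^p$ sum, we conclude that
\[
\Big\|\sup_{k,H}|H^k*f|\Big\|_p\lesssim\sum_jB_j\Big(\sum_k\|\tilde P_{j-k}f\|_p^p\Big)^{1/p}\lesssim B\log R\,\|f\|_p .\qedhere
\]
\end{proof}

\section{$L^2$ estimates}\label{sec:L2}

Both remaining propositions are proved by applying Schur's test to a $TT^*$ kernel.

\subsection{Proof of Proposition \ref{L2}}
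For $b\in C_c^1((-2,2))$ and $\mu,\nu\in\R$, van der Corput's lemma \cite[Chapter VIII, \S1.2]{S} gives
\begin{equation}\label{vdc}
\Big|\int e^{i(\mu\theta^2+\nu\theta)}b(\theta)\,d\theta\Big|\lesssim(|\mu|+|\nu|)^{-1/2}\|b\|_{C^1}.
\end{equation}
Indeed, if $|\nu|\le8|\mu|$ we use the second derivative test. Otherwise the derivative of the phase is monotone and of size at least $|\nu|/2$, which gives the factor $\min(1,|\nu|^{-1})$.

Let $h_s(\theta)=\eta(\theta)e^{is\theta^2}$ and $S=\{s:\lambda/2\le|s|\le8\lambda\}$. For $g$ on $\R^{d-1}$, put
\[
\mathcal Hg=\sup_{s_1,\dots,s_{d-1}\in S}|(h_{s_1}\otimes\dots\otimes h_{s_{d-1}})*g| .
\]
Linearize $\mathcal H$ by measurable choices $s_i(x)$. The $TT^*$ kernel at $(x,\tilde x)$ is then
\[
\prod_{i=1}^{d-1}\int h_{s_i(x)}(\theta+x_i-\tilde x_i)\,\overline{h_{s_i(\tilde x)}(\theta)}\,d\theta .
\]
The $i$-th factor vanishes unless $|x_i-\tilde x_i|\le4$, and the linear coefficient of its phase is $2s_i(x)(x_i-\tilde x_i)$. By \eqref{vdc} this factor is $O((\lambda|x_i-\tilde x_i|)^{-1/2})$. Schur's test yields $\|\mathcal Hg\|_2\lesssim\lambda^{-(d-1)/4}\|g\|_2$.

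By Fourier inversion,
\[
K_{\lambda,a}=\frac1{2\pi}\int\widehat\psi(\tau/\lambda)\,e^{-i\tau}\,h_{\tau a_1}\otimes\dots\otimes h_{\tau a_d}\,d\tau .
\]
We control the first $d-1$ factors by $\mathcal H$, and the substitution $s=\tau a_d$ then removes the last parameter:
\[
\sup_a|K_{\lambda,a}*f|\lesssim\int_S\mathcal H(h_s*_df)\,ds .
\]
Here $*_d$ is convolution in $x_d$, and $\mathcal H$ acts in the other variables. For $s\in S$, \eqref{vdc} gives $\|\widehat{h_s}\|_\infty\lesssim\lambda^{-1/2}$. Minkowski's inequality and Plancherel's theorem now show that
\[
N_2(\cK_\lambda)\lesssim\lambda\cdot\lambda^{-(d-1)/4}\cdot\lambda^{-1/2}=\lambda^{-(d-3)/4},
\]
as required. \qed

\subsection{Tangency at two points}
From now on $d=3$. Given $a,\tilde a\in[1,4]^3$ and $v\in[-4,4]^3$, let
\[
Q=Q_a,\qquad\tilde Q=Q_{\tilde a}(\cdot-v),\qquad D_{jl}=\partial_jQ\,\partial_l\tilde Q-\partial_lQ\,\partial_j\tilde Q .
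\]
Denote by $g_1,\dots,g_{10}$ the following polynomials in $(y,z)\in\R^6$:
\[
Q(y),\quad\tilde Q(y),\quad Q(z),\quad\tilde Q(z),\quad D_{jl}(y),\quad D_{jl}(z)\qquad(1\le j<l\le3).
\]
They all vanish exactly when the ellipsoids $\{Q=0\}$ and $\{\tilde Q=0\}$ are tangent at both $y$ and $z$. We write
\[
u=y-z,\qquad\alpha=\sum_ja_ju_j^2,\qquad\tilde\alpha=\sum_j\tilde a_ju_j^2 .
\]

\begin{lem}\label{identity}
For each $i\in\{1,2,3\}$ there are polynomials $c_1,\dots,c_{10}$ in $(y,z)$, with degrees and coefficients bounded by an absolute constant, such that
\[
v_iu_i\alpha=c_1g_1+\dots+c_{10}g_{10}.
\]
\end{lem}

\begin{proof}
Consider the following combination of the $g_m$:
\[
E(y,z)=\sum_ju_jD_{ij}(y)-\partial_iQ(y)\big(\tilde Q(y)-\tilde Q(z)\big)+\partial_i\tilde Q(y)\big(Q(y)-Q(z)\big).
\]
Taylor's formula gives $u\cdot\nabla Q(y)=\alpha+Q(y)-Q(z)$, and likewise for $\tilde Q$ and $\tilde\alpha$. Hence
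\[
E(y,z)=\tilde\alpha\,\partial_iQ(y)-\alpha\,\partial_i\tilde Q(y)=2(\tilde\alpha a_i-\alpha\tilde a_i)y_i+2\alpha\tilde a_iv_i .
\]
Since $\alpha$ and $\tilde\alpha$ are symmetric in $y$ and $z$,
\[
y_iE(z,y)-z_iE(y,z)=2\tilde a_i\,v_iu_i\alpha .
\]
Dividing by $2\tilde a_i$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{bilinear}}
Let $L(x,\tilde x)$ be the kernel of $\Baw(\Baw)^*$. We shall show that
\begin{equation}\label{kernel}
|L(x,\tilde x)|\lesssim\lambda^2\big(1+\lambda r^4|x-\tilde x|\big)^{-4}.
\end{equation}
The integral of the right side in either variable is $C\lambda^2(\lambda r^4)^{-3}=C\lambda^{-1}r^{-12}$, so the proposition follows from \eqref{kernel} by Schur's test.

Fix $x,\tilde x$, and define $Q,\tilde Q$ as above with $a=a(x)$, $\tilde a=a(\tilde x)$, and $v=\tilde x-x$. We may assume $v\in[-4,4]^3$, as otherwise $L(x,\tilde x)=0$. Call a smooth function $b(y,z)$ an \emph{amplitude} if it is supported where $y,z\in[-2,2]^3$ and $\min_j|u_j|\ge r$, and if $|\partial^\gamma b|\le C_\gamma r^{-|\gamma|}$ for all $\gamma$, with $C_\gamma$ independent of $\lambda,r,a,\tilde a,v$. Call an integral \emph{admissible} if it has the form
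\[
I(b)=\iint\psi_1(\lambda Q(y))\,\psi_2(\lambda\tilde Q(y))\,\psi_3(\lambda Q(z))\,\psi_4(\lambda\tilde Q(z))\,b(y,z)\,dydz,
\]
where $b$ is an amplitude and $\psi_1,\dots,\psi_4$ are fixed Schwartz functions with Fourier support in $\{1/2\le|\tau|\le2\}$. Translating $y$ and $z$ by $x$, we see that $\lambda^{-4}L(x,\tilde x)$ is admissible, with $\psi_1=\dots=\psi_4=\psi$ and
\[
b(y,z)=\chi(y)\chi(y-v)\chi(z)\chi(z-v)\,w(u)^2 .
\]
Every admissible integral is $O(\lambda^{-2})$. To see this, bound $\psi_2$, $\psi_4$, and $b$ by constants, and integrate the other two factors over $[-2,2]^3$ as in \eqref{slab}.

Suppose $v\ne0$, and choose $i$ with $|v_i|\ge|v|/2$. We claim that \emph{every admissible integral equals $(\lambda r^4v_i)^{-1}$ times a sum of ten admissible integrals}. Four applications of the claim give $|L(x,\tilde x)|\lesssim\lambda^2(\lambda r^4|v|)^{-4}$. Together with $|L(x,\tilde x)|\lesssim\lambda^2$, this is \eqref{kernel}.

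To prove the claim, note that $|\partial^\gamma(u_i\alpha)^{-1}|\lesssim_\gamma r^{-3-|\gamma|}$ where $|u_i|\ge r$, by the homogeneity of $u_i^{-1}$ and $\alpha^{-1}$. Hence $b_m=r^3c_mb/(u_i\alpha)$ is an amplitude, and Lemma \ref{identity} gives
\[
I(b)=\frac1{r^3v_i}\sum_{m=1}^{10}I(g_mb_m).
\]
It remains to check that each $\lambda r\,I(g_mb_m)$ is admissible.

If $g_m=Q(y)$, this is immediate: replace $\psi_1(s)$ by $s\psi_1(s)$, which does not enlarge the Fourier support, and use the amplitude $rb_m$. The cases of $\tilde Q(y)$, $Q(z)$, and $\tilde Q(z)$ are the same.

If $g_m=D_{jl}(y)$, consider the vector field $V=\partial_jQ(y)\,\partial_{y_l}-\partial_lQ(y)\,\partial_{y_j}$. It is divergence free, and it satisfies $VQ=0$ and $V\tilde Q=D_{jl}$. Since $\widehat{\psi_2}$ vanishes near the origin, $\psi_2$ has a Schwartz antiderivative $\Psi_2$ with the same Fourier support. We have
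\[
\lambda D_{jl}\,\psi_1(\lambda Q)\,\psi_2(\lambda\tilde Q)=V\big[\psi_1(\lambda Q)\,\Psi_2(\lambda\tilde Q)\big].
\]
Integration by parts in $y$ shows that $\lambda r\,I(g_mb_m)$ is admissible, with $\Psi_2$ in place of $\psi_2$ and with amplitude $-rVb_m$. For $g_m=D_{jl}(z)$ we integrate by parts in $z$ instead. This proves the claim, and with it the proposition. \qed

\begin{thebibliography}{99}

\bibitem{BHS} D. Beltran, J. Hickman, and C. D. Sogge, \emph{Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds}, Anal. PDE \textbf{13} (2020), 403--433.

\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

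\bibitem{Ca} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, in Euclidean Harmonic Analysis, Lecture Notes in Math. \textbf{779}, Springer, 1980, 5--45.

\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. \textbf{44} (1972), 287--299.

\bibitem{C} M. Chen, \emph{Sharp $L^p$ estimates for the strong spherical maximal operator}, arXiv:2609.32421.

\bibitem{GOZZ} S. Guo, C. Oh, R. Zhang, and P. Zorin-Kranich, \emph{Decoupling inequalities for quadratic forms}, Duke Math. J. \textbf{172} (2023), 387--445.

\bibitem{HZ} J. Hickman and J. Zahl, \emph{Improved $L^p$ bounds for the strong spherical maximal operator}, arXiv:2502.02795.

\bibitem{KLO} H. Ko, S. Lee, and S. Oh, \emph{Maximal estimates for averages over space curves}, Invent. Math. \textbf{228} (2022), 991--1035.

\bibitem{LLO2} Jin Bong Lee, Sanghyuk Lee, and Jeongtae Oh, \emph{The strong $\ell^r$ spherical maximal function}, arXiv:2610.04968.

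\bibitem{LLO} Juyoung Lee, Sanghyuk Lee, and Sewook Oh, \emph{$L^p$ bound on the strong spherical maximal function}, arXiv, September 2023.

\bibitem{SS} P. Sj\"olin and F. Soria, \emph{Estimates for multiparameter maximal operators of Schr\"odinger type}, arXiv:1305.3114.

\bibitem{S2} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\end{thebibliography}

\end{document}
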